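# Kesten's theorem for reducible nonnegative matr&#105;ces

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the stationary solution of $X=AX+B$ with nonnegative coefficients has regularly varying tails, with no irreducibility assumption on $A$. If $\alpha$ is the tail index, the slowly varying factor at $t$ has the order of the $\alpha$-th moment of a product of $\log t$ of the matrices. The interaction between diagonal blocks is treated as an unbounded perturbation, which is frozen before the level is crossed. For triangular matrices of any dimension the tail is asymptotic to $ct^{-\alpha}(\log t)^\beta$ with an explicit $\beta$, provided that $\alpha\ge1$ or the critical diagonal entries are distinct.

## 1. Introduction

Let $(A,B),(A_n,B_n)$, $n\ge1$, be i.i.d. pairs consisting of a $d\times d$ matrix and a column vector, all with nonnegative entries. Define

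$$\Pi_0=I,\qquad \Pi_n=A_1\cdots A_n,\qquad X=\sum_{n\ge0}\Pi_nB_{n+1},\tag{1.1}$$

so that $X$ is the stationary solution of $X\overset{d}{=}AX+B$. Write $|\cdot|$ for the sum of the absolute values of the entries, and set

$$\kappa(s)=\lim_{n\to\infty}\big(E|\Pi_n|^s\big)^{1/n}.\tag{1.2}$$

Kesten [14] proved that if $\kappa(\alpha)=1$, then under moment and non-arithmeticity conditions

$$P\{uX>t\}\sim c(u)\,t^{-\alpha},\qquad t\to\infty,\tag{1.3}$$

for nonzero row vectors $u\ge0$. This is the standard source of power laws for GARCH processes and other random recursions [2, 5].

Goldie [12] gave a simpler treatment of the case $d=1$. Multivariate versions were obtained by Buraczewski et al. [4] for similarities, by Alsmeyer and Mentemeier [1] under density conditions, and by Guivarc'h and Le Page [13] under strong irreducibility and proximality. For nonnegative matrices the essential hypothesis behind (1.3) is

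$$P\{\text{all entries of }\Pi_n\text{ are positive}\}>0\quad\text{for some }n.\tag{1.4}$$

It fails as soon as one group of coordinates influences another without being influenced in return.

Work without (1.4) has concentrated on diagonal and triangular matrices. Matsui and Świątkowski [15] proved (1.3) for triangular matrices of any dimension whose diagonal entries have different tail indices. When indices coincide, (1.3) can be false. For $d=2$, Damek and Zienkiewicz [9] found an additional factor $(\log t)^\alpha$ for equal diagonal entries, and Damek and Matsui [8] found a factor $\log t$ for different entries with a common index. Both papers also treat signed entries. To our knowledge, it has remained open whether the tail is regularly varying for general reducible matrices, and what its asymptotic form is for triangular matrices with coinciding indices when $d\ge3$.

In Section 2 we remove (1.4) and prove that

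$$P\{uX>t\}=t^{-\alpha}L(t),\qquad L\text{ slowly varying},\qquad L(t)\asymp E\big|\Pi_{\lceil\log t\rceil}\big|^\alpha.\tag{1.5}$$

In Section 3 we determine $L$ up to asymptotic equivalence for triangular matrices, except when $\alpha<1$ and a critical diagonal entry is repeated. An example shows that our formula does not extend to that case.

Our view of the problem comes from nonlinear renewal theory. One may write $\log|u\Pi_n|=S_n+\xi_n$, where $S_n$ is generated by a single diagonal block and the perturbation $\xi_n$ need not be bounded on the paths which reach a high level. Nagai and Zhang [16] handled perturbations of unbounded variability for a random walk. They freeze the perturbation at a time $n_*$ before the crossing, run a linear stopping rule from there, and control the discrepancy by uniform integrability. Their theorems do not apply here, since no single random walk drives (1.1), but one step in the proof of Theorem 4.1 resembles their device.

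Freezing the product at $n_*\asymp\log t$ gives the order of $L$. Normalizing by the tail itself, in place of a prescribed function, removes the unbounded part of the perturbation. For extremal limits the remainder stays frozen, so that a linear renewal argument applies. That last argument is the maximum principle of Choquet and Deny [7], in the form given by Feller [10, Chapter XI]. The two renewal theorems needed for this program are proved in Section 4.

## 2. Tails of the stationary solution

Throughout, $u,v,w$ are nonnegative row vectors, $e_j$ are the unit row vectors, and $u\neq0$ is fixed. The constants $0<c,C<\infty$ and $0<\rho<1$ may change from line to line.

Write $i\to j$ if $P\{A_{ij}>0\}>0$. Write $i\preceq j$ if $i=j$ or a directed path leads from $i$ to $j$. A *class* is an equivalence class of the relation $i\preceq j\preceq i$. For a set $J$ of indices, $w_J$ and $g_J$ are obtained from a vector $w$ and a matrix $g$ by setting the entries outside $J$ and $J\times J$ to zero, and $\Pi_n^J=(A_1)_J\cdots(A_n)_J$. Let $\kappa_J$ be (1.2) with $\Pi_n^J$ in place of $\Pi_n$. Let $\mathcal G$ consist of $I$ and all finite products of matrices from the support of $A$.

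We impose three conditions:

$$\text{for every }j,\quad P\{X_j>0\}>0\ \text{ and }\ i\preceq j\text{ for some }i\text{ with }u_i>0;\tag{2.1}$$

$$\kappa(\alpha)=1,\quad \kappa(s)<1\text{ for }0<s<\alpha,\quad E|A|^q+E|B|^q<\infty\text{ for some }q>\alpha;\tag{2.2}$$

and, calling a class $Q$ *critical* if $\kappa_Q(\alpha)=1$ and writing $r(\cdot)$ for the spectral radius,

$$\{\log r(g_Q):g\in\mathcal G,\ r(g_Q)>0\}\text{ generates a dense subgroup of }\mathbb R\text{ for each critical }Q.\tag{2.3}$$

**Theorem 2.1.** *Suppose (2.1), (2.2) and (2.3) hold. Then (1.5) holds as $t\to\infty$, and $L$ is asymptotically equivalent to a nondecreasing function. Consequently, (1.3) holds with $0<c(u)<\infty$ if and only if $\sup_nE|\Pi_n|^\alpha<\infty$. Otherwise $L(t)\to\infty$, at most as fast as a power of $\log t$.*

**Remark 2.1.** Condition (2.1) is a normalization. We may delete the coordinates with $X_j=0$ a.s., and then those which cannot be reached from the support of $u$. The remaining coordinates satisfy a recursion of the same form, and $\alpha$ refers to that recursion. Different coordinates of $X$ may therefore have different indices.

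**Remark 2.2.** Condition (2.3) is the analogue of Kesten's condition, imposed on the critical blocks only. It cannot be dropped even for $d=1$. The moment condition in (2.2) is slightly stronger than the logarithmic one in [14]. Signed entries are not considered here.

We need some preparation. A path changes class at most $d-1$ times. Expanding $\Pi_n^J$ according to the times of these changes gives polynomially many products of independent factors. Hence $\kappa_J(s)=\max_{Q\subset J}\kappa_Q(s)$ for unions $J$ of classes and $0<s\le q$. In particular, a critical class exists.

Let $J_1$ be the set of indices from which a critical class can be reached, and $J_0$ its complement. No arrow leaves $J_0$. Fix $0<s<\alpha$, and decrease $q>\alpha$ so that $\kappa_Q(q)<1$ for every noncritical class $Q$. Then

$$E|\Pi_n|^s+E|\Pi_n^{J_0}|^q\le C\rho^n,\qquad E|X|^s<\infty.\tag{2.4}$$

Define the smoothed tail

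$$\Phi(w)=E\phi(wX),\qquad \phi(x)=\min(x^s,x^q).$$

It is nondecreasing in each coordinate. For $\lambda,\eta>0$ we have

$$\min(\lambda^s,\lambda^q)\,\Phi(w)\le\Phi(\lambda w)\le\max(\lambda^s,\lambda^q)\,\Phi(w),\tag{2.5}$$

$$\Phi(w+v)\le(1+\eta)^q\Phi(w)+(1+1/\eta)^q\Phi(v),\tag{2.6}$$

the latter because $x+y\le\max\{(1+\eta)x,(1+1/\eta)y\}$.

For a stopping time $\tau$ of the sequence $(A_n,B_n)$, on $\{\tau<\infty\}$,

$$X=\sum_{n<\tau}\Pi_nB_{n+1}+\Pi_\tau X',\tag{2.7}$$

where $X'$ is a copy of $X$ independent of the past. Therefore

$$\Phi(w)\ge E[\Phi(w\Pi_\tau);\tau<\infty],\qquad \Phi(\lambda e_j)\le C\Phi(\lambda e_i)\ \text{ if }i\preceq j.\tag{2.8}$$

The second inequality follows from the first and (2.5), with a constant $\tau$ such that $P\{(\Pi_\tau)_{ij}>0\}>0$.

*Proof of Theorem* 2.1. Let $H_t(w)=\Phi(w/t)/\Phi(u/t)$. By Theorem 4.1 below, (2.1), (2.6) and (2.8),

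$$t^\alpha\Phi(u/t)\asymp E|\Pi_{\lceil\log t\rceil}|^\alpha\ge1,\qquad H_t(w)\le C(|w|^s+|w|^q).\tag{2.9}$$

Monotonicity and (2.6) show that the $H_t$ are equicontinuous on compact sets. Let $H$ be a locally uniform limit along a sequence $t_n\to\infty$. Then $H(u)=1$, and $H$ satisfies (2.5) and (2.6). By (2.7) with $\tau=1$,

$$EH_t(wA)\le H_t(w)\le(1+\eta)^qEH_t(wA)+C_\eta|w|^q\big/\{t^q\Phi(u/t)\}.$$

The last term tends to zero, so $H(w)=EH(wA)$ by dominated convergence.

Let $J=\{j:H(e_j)>0\}$. By (2.6), $H(w)=H(w_J)$. By (2.8), $i\preceq j\in J$ implies $i\in J$. Theorem 4.1 shows that $J\subset J_1$. Together with Lemma 4.1 (iii), it also gives $H(\lambda e_j)\asymp\lambda^\alpha$ for $j\in J$, uniformly in $\lambda>0$. Hence $H(w)\asymp|w_J|^\alpha$, and Theorem 4.2 yields $H(\lambda w)=\lambda^\alpha H(w)$. Since every limit has this property, $\Phi(u/t)$ is regularly varying with index $-\alpha$.

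Next we remove the smoothing. With $Y=uX$,

$$t^q\Phi(u/t)=\int_0^{t^{q-s}}E[Y^s;Y^{q-s}>x]\,dx.$$

The monotone density theorem [3, Theorem 1.7.2] gives

$$V(t):=E[Y^s;Y>t]\sim\frac{q-\alpha}{q-s}\,t^s\Phi(u/t).$$

By Karamata's theorem [3, Section 1.5],

$$P\{Y>t\}=t^{-s}V(t)-s\int_t^\infty y^{-s-1}V(y)\,dy\sim\frac{(q-\alpha)(\alpha-s)}{\alpha(q-s)}\,\Phi(u/t).$$

This and (2.9) prove (1.5).

It remains to prove the asymptotic monotonicity. Assume $|u|=1$, and let $t_n'\ge t_n\to\infty$. Passing to a subsequence, suppose $H_{t_n}\to H$ as above. Put

$$v=(t_n/t_n')u_J,\qquad \tau=\inf\{k:|v\Pi_k^J|>1\}.$$

The process $H(v\Pi_k^J)$ is a nonnegative martingale, and $E[H(v\Pi_k^J);\tau>k]\le CE|\Pi_k|^s\to0$. Hence $E[H(v\Pi_\tau^J);\tau<\infty]=H(v)$. The maximal inequality gives $P\{\sup_k|v\Pi_k^J|>y\}\le C|v|^\alpha y^{-\alpha}$, so Lemma 4.2 yields the uniform integrability bound

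$$E[|v\Pi_\tau^J|^q;\tau<\infty]\le C|v|^\alpha.$$

Moreover, $H(w)-H_{t_n}(w)\le\delta_n|w|^q$ for $|w|\ge1$, with $\delta_n\to0$. By (2.8),

$$\frac{\Phi(u/t_n')}{\Phi(u/t_n)}\ge E[H_{t_n}(v\Pi_\tau^J);\tau<\infty]\ge H(v)-C\delta_n|v|^\alpha\ge(t_n/t_n')^\alpha(1-C\delta_n).$$

Thus $L(t)\sim\inf_{t'\ge t}L(t')$. The remaining assertions follow, since $E|\Pi_n|^\alpha$ grows at most polynomially by Lemma 4.1 (iii). □

## 3. Triangular matrices

Let $A$ be upper triangular with diagonal entries $a_j=A_{jj}$. The classes are singletons, $Ea_j^\alpha\le1$ for all $j$, and $j$ is critical if $Ea_j^\alpha=1$. We assume that the critical $a_j$ are a.s. positive. Condition (2.3) then says that their logarithms are non-arithmetic.

Write $i\prec j$ if $i\preceq j$ and $i\ne j$. For critical $i\prec j$, let $\gamma(i,j)=\alpha$ if $a_i=a_j$ a.s., and $\gamma(i,j)=1$ otherwise. Define

$$\beta=\max\Big\{\sum_{k=1}^l\gamma(j_{k-1},j_k):\ l\ge0,\ \ j_0\prec\cdots\prec j_l\text{ critical}\Big\}.\tag{3.1}$$

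**Theorem 3.1.** *Suppose the conditions of Theorem 2.1 hold. Suppose either that $\alpha\ge1$, or that no two critical diagonal entries are a.s. equal. Then, for some $0<c<\infty$,*

$$P\{uX>t\}\sim c\,t^{-\alpha}(\log t)^\beta.\tag{3.2}$$

**Remark 3.1.** For $d=2$, (3.1) gives the exponents $\alpha$ and $1$ of [9] and [8]. In higher dimensions the two mechanisms compete. If $1\prec2\prec3$ are critical, $a_1=a_3\ne a_2$ and $\alpha\ge1$, then $\beta=\max(2,\alpha)$.

**Remark 3.2.** The excluded case is different. Let $\alpha<\nu<1$, $u=e_1$, $B=(1,1)^T$ and

$$A=a\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},$$

where $a$ is lognormal with $Ea^\alpha=1$ and $\zeta$ is an independent positive $\nu$-stable variable. Then $E|\Pi_n|^\alpha=E(2+n^{1/\nu}\zeta)^\alpha$, so Theorem 2.1 gives $L(t)\asymp(\log t)^{\alpha/\nu}$. Every exponent between $\alpha$ and $1$ occurs.

*Proof of Theorem* 3.1. Put $z=\alpha-\epsilon$, with $\epsilon\downarrow0$. We shall show that

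$$\epsilon^{\beta+1}E(uX)^z\quad\text{converges to a positive finite limit}.\tag{3.3}$$

Since $E(uX)^z=O(1)+z\int_0^\infty e^{-\epsilon x}L(e^x)\,dx$ and $L$ is asymptotically monotone, (3.2) then follows from Karamata's Tauberian theorem [10, Section XIII.5].

Add a coordinate $X_{d+1}=1$, with $A_{j,d+1}=B_j$ and $a_{d+1}=1$. The enlarged vector satisfies $X\overset d=AX$, and $j\prec d+1$ for all $j\le d$. Let $K$ consist of the critical indices and $d+1$, and extend $\gamma$ to $K$. Divide $K$ into *types* according to a.s. equality of the $a_j$.

Let $b_i$ be the largest weight of a chain $j_0\prec\cdots\prec j_l=d+1$ in $K$ with $i\preceq j_0$. Then $b_{d+1}=0$, $\max_ib_i=\beta+1$, and $b_i\ge b_j$ for $i\preceq j$. All weights are at least one under our assumptions. Hence, for $i\in K$ and $i\prec j$,

$$b_i\ge b_j+1,\qquad\text{and}\quad b_i\ge b_j+\alpha\ \text{ if }j\text{ has the type of }i.\tag{3.4}$$

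For a critical diagonal entry $a$ we have $1-Ea^z\sim\mu\epsilon$, where $\mu=Ea^\alpha\log a>0$.

The case $\alpha=1$ is immediate. Let $D=\sum_{j\succ i}A_{ij}X_j$. Subadditivity and the reverse Minkowski inequality give

$$1-Ea_i^z\le ED^z/EX_i^z\le\{1-(Ea_i^z)^{1/z}\}^z.$$

Both bounds are asymptotic to $\mu\epsilon$ for critical $i$, and to $1-Ea_i$ otherwise. Also $(\sum_jx_j)^z\sim\sum_jx_j^z$ uniformly in $x_j\geq0$. Downward induction gives $EX_i^z\sim c_i\epsilon^{-b_i}$ with $c_i>0$, and (3.3) follows.

From now on $\alpha\ne1$. Put $\theta=1$ if $\alpha>1$ and $\theta=\alpha/2$ if $\alpha<1$, and let $Y_j=\epsilon^{b_j/\alpha}X_j$. Note that $\epsilon^{z/\alpha}\sim\epsilon$.

*Step 1: Moment bounds.* We show that $EY_j^z=O(1)$ for all $j$. Suppose this holds for $j>i_0$. If $i_0$ is not critical, the bound follows from

$$EX_{i_0}^z\le(1+\eta)Ea_{i_0}^z\,EX_{i_0}^z+C_\eta\sum_{j\succ i_0}EX_j^z$$

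with small $\eta$. Otherwise let $S$ be the type of $i_0$, let $a$ be its diagonal entry, and put $Z=\sum_{i\in S,\,i\ge i_0}Y_i$. The recursion maps $Z$ to $aZ+D$, where $ED^z=O(\epsilon)$ by (3.4). For $i\in S$, $i\ge i_0$ and $j\succ i$, set

$$p_{ij}=E\big[Z^{z-\theta}(\epsilon^{b_i/\alpha}X_j)^\theta\big].$$

If $j\in S$, which requires $\alpha>1$, Hölder's inequality and (3.4) give $p_{ij}\le C\epsilon(EZ^z)^{1-\theta/z}$. If $j\notin S$, then $Ea^{\alpha-\theta}a_j^\theta<1$ by the strict form of Hölder's inequality. We apply the recursion and use $(aZ+D)^{z-\theta}\le(1+\eta)(aZ)^{z-\theta}+C_\eta D^{z-\theta}$. Bounding the term with $D$ by Hölder's inequality, we obtain

$$p_{ij}\le\rho\,p_{ij}+C\sum_{l\succ j}p_{il}+C\epsilon.$$

Thus $p_{ij}\le C\epsilon\{1+(EZ^z)^{1-\theta/z}\}$ in all cases, and

$$(1-Ea^z)EZ^z=E[(aZ+D)^z-(aZ)^z]\le CED^z+C\sum p_{ij}\le C\epsilon\{1+(EZ^z)^{1-\theta/z}\}.$$

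This gives $EZ^z=O(1)$ and completes the induction. From now on we take $i_0=\min S$. We have also proved

$$p_{ij}=O(\epsilon),\qquad\text{and}\quad p_{ij}=o(\epsilon)\ \text{ if }i\prec i'\prec j\text{ for some }i'\in S,\tag{3.5}$$

the second because $p_{ij}=\epsilon^{\theta(b_i-b_{i'})/\alpha}p_{i'j}$.

*Step 2: Reduction to one type.* The functions $\psi_\epsilon(w)=E(wY)^z$ are bounded and equicontinuous on compact sets. For $\alpha>1$ so are their gradients, by Hölder's inequality. Let $\psi$ be a subsequential limit, in $C^1$ if $\alpha>1$. It is nondecreasing and homogeneous of degree $\alpha$.

Let $\Pi_n^\epsilon$ have entries $\epsilon^{(b_i-b_j)/\alpha}(\Pi_n)_{ij}$. Let $\Pi_n^{[y]}$ retain only those entries of $\Pi_n$ with $b_i-b_j=y$. Since $\psi_\epsilon(w)=E\psi_\epsilon(w\Pi_n^\epsilon)$, we have $\psi(w)=E\psi(w\Pi_n^{[0]})$.

By (3.4), a path which contributes to a column of $\Pi_n^{[0]}$ outside $K$ avoids $K$. The $\alpha$-th moments of these columns therefore tend to zero, and

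$$\psi(w)=\lim_nE\psi\big((w\Pi_n^{[0]})_K\big).\tag{3.6}$$

For $w$ supported in $K$, (3.4) gives $w\Pi_n^{[0]}=\sum_SP_Sw_S$. Here $P_S$ is the product of the $n$ diagonal entries of type $S$, so $EP_S^\alpha=1$. By continuity and homogeneity,

$$\Big|\psi\Big(\sum_SP_Sw_S\Big)-\sum_SP_S^\alpha\psi(w_S)\Big|\le\eta\sum_SP_S^\alpha+C_\eta\sum_{S\ne S'}(P_SP_{S'})^{\alpha/2}.$$

The last sum has expectation $O(\rho^n)$. Hence

$$\psi(w)=\sum_S\psi(w_S)\qquad\text{for }w\text{ supported in }K.\tag{3.7}$$

*Step 3: An equation within one type.* Let $w$ be supported in a type $S\ne\{d+1\}$, with diagonal entry $a$. Fix $n$ and write $P=P_S$. Then $wY\overset d=V_1+V_2$, where

$$V_1=(w\Pi_n^\epsilon)_SY,\qquad V_2=(w\Pi_n^\epsilon)_{S^c}Y,$$

and $Y$ is independent of $\Pi_n$.

Let $M$ be the triangular matrix with entries $M_{ij}=Ea^{\alpha-\theta}A_{ij}^\theta$. Its diagonal entries equal one on $S$ and are less than one elsewhere. Suppose $i\in S$, $i\prec j$, and no index of $S$ lies strictly between $i$ and $j$ in the order $\prec$. Summing over paths shows that $(M^n)_{ij}$ is bounded in $n$ if $j\notin S$, and that $(M^n)_{ij}/n$ has a positive finite limit if $j\in S$.

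Let $N_n$ retain the entries of $M^n$ with $i,j\in S$ and $b_i-b_j=\alpha$. By (3.4), $N_n/n$ converges to a nonnegative nilpotent matrix $N$. For $\alpha<1$ we have $N_n=N=0$, and the gradient terms below are absent.

Along the subsequence, (3.4) and dominated convergence give

$$EV_1^z=(Ea^z)^n\psi_\epsilon(w)+\epsilon\,wN_n\cdot\nabla\psi(w)+o(\epsilon),$$

$$EV_2^z=\epsilon f_n(w)+o(\epsilon),\qquad f_n(w)=E\psi\big((w\Pi_n^{[1]})_{S^c}\big).$$

Here we used $(w\Pi_n^\epsilon)_S=Pw+\epsilon(w\Pi_n^{[\alpha]})_S+o(\epsilon)|\Pi_n|$ and, for $\alpha>1$, $EP^{\alpha-1}\Pi_n=M^n$.

Next, $V_1\le C(P+\epsilon|\Pi_n|)Z$ and $EP^{\alpha-\theta}(\Pi_n)_{ij}^\theta\le(M^n)_{ij}$. By (3.5) and the boundedness just noted,

$$\limsup_{\epsilon\to0}\epsilon^{-1}EV_1^{z-\theta}V_2^\theta\le C,$$

with $C$ independent of $n$. Since $|(x+y)^z-x^z-y^z|\le\eta y^z+C_\eta x^{z-\theta}y^\theta$, we conclude that

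$$\big|n\mu\psi(w)-wN_n\cdot\nabla\psi(w)-f_n(w)\big|\le\eta f_n(w)+C_\eta.$$

Divide by $n$, and let $n\to\infty$ and then $\eta\to0$. The limit $f(w)=\lim_nf_n(w)/n$ exists and equals $\mu\psi(w)-wN\cdot\nabla\psi(w)$. Integration along $we^{xN}$ yields

$$\psi(w)=\int_0^\infty e^{-\mu x}f(we^{xN})\,dx.\tag{3.8}$$

*Step 4: Uniqueness and positivity.* We have $\psi(e_{d+1})=1$. If $w$ is supported in $S\cap\{j:b_j\le b\}$, the right-hand side of (3.8) involves $\psi$ only on vectors supported in $\{j:b_j\le b-1\}$. By (3.6), (3.7) and induction on $b$, the limit $\psi$ does not depend on the subsequence.

We show by induction that $\psi(e_i)>0$ for $i\in K$. For $i\ne d+1$, choose $j\in K$ with $j\succ i$ and $b_i=b_j+\gamma(i,j)$. If $j$ has the type of $i$, then $N_{ij}>0$, and (3.8) gives

$$\psi(e_i)\ge e^{-\mu}\psi(e_ie^N)\ge e^{-\mu}N_{ij}^\alpha\psi(e_j)>0.$$

Otherwise $f_n(e_i)\ge\psi(e_j)E(\Pi_n)_{ij}^\alpha$. Fix an increasing path from $i$ to $j$. Let $y_k$ be the $\alpha$-th power of the term of $(\Pi_n)_{ij}$ which stays at $i$ for $k$ steps, follows this path, and then stays at $j$. Then $Ey_k$ is a positive constant and $E\sqrt{y_ky_l}\le C\rho^{|k-l|}$. Restrict $k$ and $l$ to multiples of a large integer, and use

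$$\max_ky_k\ge\sum_ky_k-\sum_{k\ne l}\sqrt{y_ky_l}.$$

This gives $E(\Pi_n)_{ij}^\alpha\ge cn$ for large $n$. Hence $f(e_i)>0$, and $\psi(e_i)>0$ by (3.8).

Every index $i$ leads to some $j\in K$ with $b_j=b_i$. The identity $\psi(e_i)=E\psi(e_i\Pi_n^{[0]})$ therefore shows that $\psi(e_i)>0$ for all $i$. Finally, the quantity in (3.3) converges to $\psi(u')$, where $u'$ is the restriction of $u$ to $\{i:b_i=\beta+1\}$, and $u'\ne0$ by (2.1). □

## 4. Uniform integrability and two renewal theorems

We return to the setting of Section 2. Put $m_j(n)=E|e_j\Pi_n|^\alpha$. The first theorem identifies the order of the tail and does not use (2.3). The second plays the part of Blackwell's theorem.

**Theorem 4.1.** *Suppose (2.1) and (2.2) hold. Then, as $t\to\infty$,*

$$\Phi(e_j/t)\asymp t^{-\alpha}m_j(\lceil\log t\rceil)\ \text{ for }j\in J_1,\qquad \Phi(e_j/t)=O(t^{-q})\ \text{ for }j\in J_0.$$

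**Theorem 4.2.** *Suppose (2.2) and (2.3) hold. Let $J\ne\emptyset$ be such that $i\preceq j\in J$ implies $i\in J$. Let $H$ be a nondecreasing function on the nonnegative vectors supported in $J$, which satisfies (2.6) and*

$$H(w)\asymp|w|^\alpha,\qquad H(w)=EH(wA_J).$$

*Then $H(\lambda w)=\lambda^\alpha H(w)$ for all $\lambda>0$.*

The proof of Theorem 4.1 rests on three lemmas.

**Lemma 4.1.** *Let $j\in J_1$.*

(i) *If $f\geq0$ is nondecreasing and $f(\lambda x)\le\max(\lambda^s,\lambda^q)f(x)$, then, with constants not depending on $f$,*

$$Ef(|e_j\Pi_n|)\le C\sum_{k\le n}\rho^{n-k}Ef(|e_j\Pi_k^{J_1}|).$$

(ii) *For all $n$ and $w$, $E|w\Pi_n^{J_1}|^\alpha\ge c|w_{J_1}|^\alpha$. For each class $Q$, $E|\Pi_n^Q|^\alpha\le C$.*

(iii) *For $n\le n'$, $c\le m_j(n)\le CE|e_j\Pi_{n'}^{J_1}|^\alpha\le Cm_j(n')$. Moreover, $m_j(2n)\le Cm_j(n)$.*

*Proof.* Splitting paths at their last time in $J_1$ gives

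$$|e_j\Pi_n|\le|e_j\Pi_n^{J_1}|+\sum_{k<n}|e_j\Pi_k^{J_1}|\,|A_{k+1}|\,|(A_{k+2}\cdots A_n)_{J_0}|.$$

Part (i) follows from independence, (2.4), and the inequality $f(\sum_{l\ge1}y_l)\le\sum_{l\geq1}f(2l^2y_l)$.

Put $m_{ik}(n)=E(\Pi_n)_{ik}^\alpha$. Nonnegativity and independence give

$$m_{ik}(n)\,m_{kl}(n')\le m_{il}(n+n').\tag{4.1}$$

In particular $m_{ii}(n)\le\kappa(\alpha)^n=1$. If $i$ and $k$ are in the same class, then $m_{ki}(l)>0$ for some $l<d$, and (4.1) gives $m_{ik}(n)\le C$.

Now let $j$ lead to a critical class $Q$. By submultiplicativity $E|\Pi_n^Q|^\alpha\ge1$, so for each $n$ some $i\in Q$ has $E|e_i\Pi_n^{J_1}|^\alpha\ge c$. Choose $l<d$ with $m_{ji}(l)>0$. Then

$$m_{ji}(l)\,E|e_i\Pi_n^{J_1}|^\alpha\le E|e_j\Pi_{n+l}^{J_1}|^\alpha\le E|e_j\Pi_n^{J_1}|^\alpha\,E|\Pi_l|^\alpha.$$

This proves (ii). By (ii), $E|e_j\Pi_k^{J_1}|^\alpha\le CE|e_j\Pi_{n'}^{J_1}|^\alpha$ for $k\le n'$. Part (i) with $f(x)=x^\alpha$ then gives the first assertion of (iii).

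For the second, cut a product of length $2dl$ into $2d$ equal pieces. This gives

$$m_j(2dl)\le C\sum_{i_1,\dots,i_{2d}}\ \prod_{k=1}^{2d}m_{i_{k-1}i_k}(l),\qquad i_0=j.$$

In a nonzero term, at most $d-1$ factors involve a change of class. Each of the other factors is bounded, and hence is at most $Cm_{i_{k-1}i_k}(l_k)$ for some $l_k<d$. By (4.1),

$$m_j(2dl)\le C\max\{m_j(k):k\le(d-1)l+2d^2\}.$$

Take $l=\lceil n/d\rceil$ with $n$ large and apply the first assertion. □

Define the renewal functions

$$U_J(w)=\sum_{n\ge0}E\phi(|w\Pi_n^J|),\qquad U=U_{\{1,\dots,d\}}.$$

**Lemma 4.2.** *Let $W=\sup_n|w\Pi_n^J|$ and $\tau_t=\inf\{n:|w\Pi_n^J|>t\}$. Then $U_J(w)\le CE\phi(W)$. If $|w|\le1$, then*

$$E\big[|w\Pi_{\tau_1}^J|^q;\tau_1<\infty\big]\le CU_J(w).\tag{4.2}$$

*Proof.* Since $\kappa(s/2)<1$, restarting at $\tau_t$ gives

$$\sum_nP\{|w\Pi_n^J|>t\}\le CE[(W/t)^{s/2};W>t].$$

Integrate with respect to $d\phi(t)$ and use $\int_0^y(y/t)^{s/2}d\phi(t)\le C\phi(y)$. For (4.2), the left-hand side is at most $E|A|^q\sum_nE[|w\Pi_n^J|^q;|w\Pi_n^J|\le1]$. □

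The next lemma compares passage times of the series (1.1) with those of the linear process $w\Pi_n$. Its upper bound is a good-$\lambda$ argument in the manner of Burkholder [6].

**Lemma 4.3.** *$\Phi(w)\asymp U(w)$, uniformly in $w$.*

*Proof.* Let $\tau_t=\inf\{n:|w\Pi_n|>t\}$. At time $\tau_t$ some coordinate of $w\Pi_n$ exceeds $t/d$. By (2.1) and (2.7), $P\{wX>ct\}\ge cP\{\tau_t<\infty\}$. Integration and Lemma 4.2 give $\Phi\ge cU$.

For the converse, let

$$T=\inf\Big\{n:\sum_{k<n}w\Pi_kB_{k+1}>t\Big\},\qquad R=\sup_n|w\Pi_n|(1+|B_{n+1}|).$$

On $\{T<\infty,R\le\eta t\}$, the partial sum at $T$ is at most $(1+\eta)t$ and $|w\Pi_T|\le\eta t$. Since $\{T<\infty\}=\{wX>t\}$, (2.7) gives

$$P\{wX>2t\}\le P\{|X|>1/\eta-1\}\,P\{wX>t\}+P\{R>\eta t\}.$$

Choose $\eta$ so that the first probability on the right is below $2^{-q-1}$, and integrate with respect to $d\phi(t)$. By (2.5) and the finiteness of $\Phi$, we get $\Phi(w)\le CE\phi(R)\le CU(w)$. □

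*Proof of Theorem* 4.1. For $j\in J_0$ the assertion follows from Lemma 4.3 and (2.4). Let $j\in J_1$.

*Step 1: The upper bound.* For $y\ge e$, put $\tau=\inf\{n:|e_j\Pi_n^{J_1}|>y\}$ and $n^*=\lceil C_1\log y\rceil$. Lemma 4.1 (ii), applied at $\tau$, gives $m_j(n^*)\ge cy^\alpha P\{\tau\le n^*\}$. By (2.4), for large $C_1$,

$$P\{n^*<\tau<\infty\}\le y^{-s}\sum_{n>n^*}E|\Pi_n|^s\le Cy^{-\alpha}.$$

Thus $W=\sup_n|e_j\Pi_n^{J_1}|$ satisfies $P\{W>y\}\le Cy^{-\alpha}m_j(\lceil\log^+y\rceil)$ for all $y>0$, by Lemma 4.1 (iii). Lemmas 4.3, 4.1 (i) and 4.2 now give

$$\Phi(e_j/t)\le CU_{J_1}(e_j/t)\le C\int_0^\infty P\{W>tx\}\,d\phi(x)\le Ct^{-\alpha}m_j(\lceil\log t\rceil).$$

In the last step we used $m_j(\lceil\log^+(tx)\rceil)\le C(1+\log^+x)^Cm_j(\lceil\log t\rceil)$ and $s<\alpha<q$.

*Step 2: The linear stopping rule.* Let $Q$ be a critical class and $t\ge d$. Put

$$v=t^{-1}\sum_{i\in Q}e_i,\qquad \tau=\inf\{n:|v\Pi_n^Q|>1\}.$$

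By Lemma 4.1 (ii),

$$t^{-\alpha}\le E|v\Pi_n^Q|^\alpha\le E|v\Pi_n^Q|^s+CE[|v\Pi_\tau^Q|^\alpha;\tau<\infty].$$

Let $n\to\infty$. By (4.2) and Lemma 4.3, $\Phi(v)\ge ct^{-\alpha}$. In view of (2.5), (2.6) and (2.8), this implies

$$\Phi(w)\ge c|w_{J_1}|^\alpha,\qquad|w|\le1.\tag{4.3}$$

*Step 3: Freezing at $n_*$.* Let $n_*=\lfloor\delta\log t\rfloor$, with $\delta>0$ so small that $t^{\alpha-q}(E|A|^q)^{n_*}\to0$. Freeze the product at $n_*$ and apply (4.3) from there. By (2.8),

$$\Phi(e_j/t)\ge ct^{-\alpha}E\big[|e_j\Pi_{n_*}^{J_1}|^\alpha;|e_j\Pi_{n_*}|\le t\big]\ge ct^{-\alpha}\big\{E|e_j\Pi_{n_*}^{J_1}|^\alpha-t^{\alpha-q}(E|A|^q)^{n_*}\big\}.$$

By Lemma 4.1 (iii), the right-hand side is at least $ct^{-\alpha}m_j(\lceil\log t\rceil)$ for large $t$. □

*Proof of Theorem* 4.2. We restrict all vectors and matrices to $J$ and omit this index. The set $J$ is a union of classes, and paths between its elements stay in $J$.

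Write $F_\lambda(w)=\lambda^{-\alpha}F(\lambda w)$. Let $\mathcal H$ be the closure of $\{H_\lambda:\lambda>0\}$ under locally uniform convergence. It is compact by (2.6), and its elements satisfy the assumptions on $H$ with the same constants.

Call a set of pairs $(F,w)$, with $F\in\mathcal H$ and $w\ne0$, *invariant* if it is nonempty and closed, and if together with $(F,w)$ it contains

- $(F_\lambda,w/\lambda)$ for all $\lambda>0$, and
- $(F,wg)$ for all $g\in\mathcal G$ with $wg\ne0$.

The ratios considered below are continuous and unchanged by the first operation. They attain their maxima on invariant sets, because we may take $|w|=1$.

*Step 1: The maximum principle.* Fix $h\in\mathbb R$. Let $\eta$ be the maximum of $F(e^hw)/F(w)$ over all pairs, and let $\mathcal Z$ be the set of maximizers. For $(F,w)\in\mathcal Z$, the function $g\mapsto\eta F(wg)-F(e^hwg)$ is continuous and nonnegative, and has mean zero at $g=\Pi_n$. It therefore vanishes on $\mathcal G$, so $\mathcal Z$ is invariant. We shall prove that $\eta=e^{\alpha h}$.

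*Step 2: The perturbation stays frozen.* Take any $(F,w)\in\mathcal Z$. Choose a class $Q$ which can be reached from the support of $w$ and from which no other class in $J$ can be reached. Let $\omega$ be the maximum of $F(v_Q)/F(v)$ over $(F,v)\in\mathcal Z$, and let $\mathcal Z'$ be the set of maximizers. Invariance of $\mathcal Z$ gives $\omega>0$. For $(F,v)\in\mathcal Z'$,

$$\omega F(v)=F(v_Q)=EF(v_Q\Pi_n^Q)\le EF((v\Pi_n)_Q)\le\omega EF(v\Pi_n)=\omega F(v).$$

Equality holds throughout. By continuity, $F(v_Qg_Q)=F((vg)_Q)=\omega F(vg)$ for all $g\in\mathcal G$. Hence $\mathcal Z'$ is invariant, and

$$|vg|\asymp|v_Qg_Q|,\qquad g\in\mathcal G,\ (F,v)\in\mathcal Z'.\tag{4.4}$$

Also $0<F(v_Q)\le C|v|^\alpha E|\Pi_n^Q|^\alpha$ for all $n$, so $Q$ is critical.

*Step 3: The linear renewal argument.* Let $p=d!$. For a nonnegative matrix $g$, every irreducible diagonal block of $g^p$ is primitive or zero. By the Perron–Frobenius theorem and summation over sequences of blocks (cf. [11]), for $v\ge0$ either $vg^{pn}$ is eventually zero, or

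$$vg^{pn}=n^l\lambda^n(v'+o(1))\quad\text{for some }l\ge0,\ \lambda>0,\ v'\ne0.\tag{4.5}$$

Say that a set $E\subset\mathbb R$ containing $0$ is *realized* if there is a pair $(F,v)$ with $|v|=1$ and $(F,e^yv)\in\mathcal Z'$ for all $y\in E$. The set $\{0\}$ is realized. We claim that if $E$ is realized and $r=r(g_Q)>0$ for some $g\in\mathcal G$, then $E+(p\log r)\mathbb Z$ is realized.

Let $(F,v)$ realize $E$. Choose an index $i\in Q$ at which a nonnegative right eigenvector of $g_Q$ for the eigenvalue $r$ is positive. Since $v_Q\ne0$, there is $g'\in\mathcal G$ with $(v_Qg'_Q)_i>0$. Put $v_n=vg'g^{pn}$. By (4.4), $|v_n|^{1/n}\to r^p$. By (4.5), there is $v'$ with $|v'|=1$ such that

$$v_{n+k}/|v_n|\to r^{pk}v'\qquad\text{for every }k\in\mathbb Z.$$

Invariance gives $(F_{|v_n|},e^yv_{n+k}/|v_n|)\in\mathcal Z'$ for $y\in E$ and large $n$. If $F'$ is a limit point of $F_{|v_n|}$, then $(F',e^yr^{pk}v')\in\mathcal Z'$. This proves the claim.

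Consequently, every finitely generated subgroup of the group generated by the numbers $p\log r(g_Q)$ is realized. By compactness the whole group is realized. It is dense by (2.3), and $\mathcal Z'$ is closed, so $\mathbb R$ is realized.

Thus some pair $(F,v)$ satisfies $F(e^{y+h}v)=\eta F(e^yv)$ for all $y\in\mathbb R$. Since $F(e^yv)\asymp e^{\alpha y}$, this forces $\eta=e^{\alpha h}$. We have shown that $H(e^hw)\le e^{\alpha h}H(w)$ for all $h$ and $w$. Replacing $(h,w)$ by $(-h,e^hw)$ gives equality. □
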